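\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title{A short proof of the Hilton-Milner results\\ in projective and affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
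D'haeseleer determined the largest sets of $k$-spaces in $\PG(n,q)$ and $\AG(n,q)$ that pairwise meet in at least a $t$-space but have no $t$-space in common, for $q\geq4$ and $n>2k+t+2$, and for $q=3$ and $n>2k+t+3$. We prove both results together by one short count. The count only needs $n\geq 2k+4$ for $q\geq 4$, $n\geq 2k+5$ for $q=3$, and $n\geq 2k+7$ for $q=2$.
\end{abstract}

\section{Introduction}

\emph{We first say where the ingredients of this article come from. The results that we reprove are due to D'haeseleer \cite{dh}, whose proof draws on unpublished notes of David Ellis. The projective case was treated independently by Cao, Lv, Wang and Zhou \cite{clwz}. Like these authors, we work with covers of smallest dimension. Lemmas \ref{branch} and \ref{covers} are versions of their tools, and the two geometric cases at the end of the proof also occur in their work. The idea behind Lemma \ref{count}(ii), to use a small cover in one step of a branching process, is taken from work on set systems by Frankl, Kiselev and Kupavskii \cite{fkk} and by Frankl and Wang \cite{fwang}. Our contribution is to replace the case-by-case estimates by the single count of Lemma \ref{count}, in a form that is valid in both geometries.}\\

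A set of $k$-spaces is \emph{$t$-intersecting} if any two of its elements share a $t$-space. It is \emph{non-trivial} if no $t$-space lies in all of its elements. The set of all $k$-spaces through a given $t$-space is a \emph{$t$-pencil}, so a maximal $t$-intersecting set is either a $t$-pencil or non-trivial. The search for the largest $t$-intersecting sets goes back to Erd\H{o}s, Ko and Rado \cite{ekr}, and the search for the largest non-trivial ones to Hilton and Milner \cite{hm}, in both cases for subsets of a finite set. For subspaces, the answers are expressed in Gaussian coefficients.

\begin{definition}
For a prime power $q$ and integers $a\geq b\geq 0$, put
\[
\qbin{a}{b}=\prod_{i=1}^{b}\frac{q^{a-b+i}-1}{q^i-1},\qquad \theta_a=1+q+\dots+q^a .
\]
\end{definition}

\begin{theorem}[{\cite{fw}}]
For $n\geq 2k+2$, the largest $t$-intersecting sets of $k$-spaces in $\PG(n,q)$ are the $t$-pencils, of size $\qbin{n-t}{k-t}$.
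\end{theorem}

The affine analogue can be found in \cite{guoxu,dh}. Hilton-Milner results for the smallest values of $t$ were obtained by Blokhuis \textit{et al.}\ \cite{blokhuis} in $\PG(n,q)$, and by Guo \cite{guo} and Gong, Lv and Wang \cite{gong} in $\AG(n,q)$. For general $t$, D'haeseleer proved the following bound and described the sets that attain it.

\begin{theorem}[{\cite[Theorems 4.8 and 4.13]{dh}}]\label{old}
Let $t\geq1$ and $k\geq t+2$. Assume that $q\geq 4$ and $n>2k+t+2$, or that $q=3$ and $n>2k+t+3$. In $\PG(n,q)$ and in $\AG(n,q)$, a maximal $t$-intersecting set of $k$-spaces other than a $t$-pencil has at most as many elements as the larger of Examples \ref{ex1} and \ref{ex2} below.
\end{theorem}

The proof in \cite{dh} is carried out once for each geometry. It uses separate estimates according to the dimension, the number and the span of the smallest covers, and these rest on an appendix of eighteen lemmas. The proof in \cite{clwz} passes through a classification of further large examples. The projective result has since been extended to smaller $n$, see \cite{wxy}, and Liu, Lv, Wang and Wen \cite{llww} recently proved it for all $n\geq 2k+2$. They use the peeling procedure of Kupavskii and Zakharov, which Ihringer and Kupavskii \cite{ik} adapted to subspaces, followed by a case analysis and an appendix of estimates. We do not reach their range. Our aim is a short proof of Theorem \ref{old}, including the cases of equality.

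Throughout the article we assume that
\begin{equation}\label{range}
t\geq 1,\qquad d:=k-t\geq 2,\qquad
n\geq\begin{cases}2k+4&\text{if } q\geq4,\\ 2k+5&\text{if } q=3,\\ 2k+7&\text{if } q=2.\end{cases}
\end{equation}
This includes all parameters of Theorem \ref{old}. As far as we know, the additional parameters are new in the affine case for $t\geq 2$.

We work in $\PG(n,q)$ or in $\AG(n,q)$, and take intersections and spans in that geometry. In particular, points at infinity are never used. The empty set has dimension $-1$. In both geometries, the Grassmann dimension formula holds for subspaces with a common point, and the subspaces through a given $m$-space, $m\geq0$, form a \emph{quotient space} $\PG(n-m-1,q)$. So the number of $k$-spaces through a $(t+i)$-space is
\[
N_i=\qbin{n-t-i}{d-i}\quad\text{for } 0\leq i\leq d,\qquad N_i=0\quad\text{for } i>d.
\]
All our estimates come from the next lemma, in which
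\[
\eps=\frac{\theta_{t+1}\theta_d}{q^{n-k}}.
\]

\begin{lemma}\label{bounds}
\begin{enumerate}
\item[(i)] For $i\geq0$ we have $q^{n-k}N_{i+1}\leq N_i$, that is, $\theta_{t+1}\theta_dN_{i+1}\leq\eps N_i$.
\item[(ii)] A $(t+x)$-space contains at most $\theta_{t+1}^{\,x}$ subspaces of dimension $t$.
\item[(iii)] We have $(\theta_2+2)\eps<1$. In particular, $\eps<1/9$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $i<d$ we have $N_i/N_{i+1}=(q^{n-t-i}-1)/(q^{d-i}-1)\geq q^{n-k}$, and otherwise $N_{i+1}=0$.

(ii) The projective count is $\prod_{i=1}^x (q^{t+1+i}-1)/(q^i-1)$, and the largest factor is the first one, $\theta_{t+1}$. The affine count is at most the projective one.

(iii) From $\theta_a<q^{a+1}/(q-1)$ we get $1/\eps>(q-1)^2q^{n-2k-3}$. By \eqref{range}, this is at least $16$ for $q=2$, at least $36$ for $q=3$, and at least $2q^2$ for $q\geq4$. Each of these exceeds $q^2+q+3$.
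\end{proof}

Section \ref{sectionexamples} describes the two examples. In Section \ref{sectionclassi} we show that a non-trivial $t$-intersecting set of maximum size is one of them (Theorem \ref{main}), and the appendix decides which one. The only result that we quote in the proofs is the classical count $q^{(m+1)(j+1)}\qbin{r-m}{j+1}$ of the $j$-spaces of $\PG(r,q)$ that miss a given $m$-space \cite[Section 170]{segre}.

\section{Two examples in $\PG(n,q)$ and $\AG(n,q)$}\label{sectionexamples}

Call two hyperplanes of an $m$-space, $m\geq2$, \emph{parallel} if they are equal or disjoint. A parallel class has one element in the projective case and $q$ elements in the affine case. Put
\[
e=1 \text{ for } \PG(n,q),\qquad e=0\text{ for }\AG(n,q).
\]
Then an $m$-space has $\theta_{m-1+e}$ parallel classes. A \emph{full set} of hyperplanes consists of exactly one hyperplane from each class. In the projective case, this is just the set of all hyperplanes. The elements of a full set have no common line, because every line is met in a single point by all hyperplanes of some class.

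For $0\leq i\leq d$, fix a $(t+1)$-space $T$ inside a $(t+1+i)$-space $U$, and let $a_i$ be the number of $k$-spaces $\alpha$ with $\alpha\cap U=T$. The quotient space of $T$ shows that $a_i$ does not depend on these choices. We have $a_1=N_1-N_2$. For $i=d$ there are $\theta_{d-1}$ subspaces of dimension $t+2$ between $T$ and $U$, so Lemma \ref{bounds}(i) gives
\begin{equation}\label{ai}
N_1=a_0\geq a_1\geq\dots\geq a_d\geq N_1-\theta_{d-1}N_2\geq(1-\eps)N_1.
\end{equation}

\begin{example}[{\cite[Examples 2.1 and 3.1]{dh}}]\label{ex1}
Take a $t$-space $\delta$ in a $(k+1)$-space $M$, and a full set $\cH$ of hyperplanes of $M$ that includes all hyperplanes of $M$ through $\delta$. The set $\cS$ consists of $\cH$ and of all $k$-spaces $\alpha\supseteq\delta$ with $\dim(\alpha\cap M)\geq t+1$.
\end{example}

\begin{lemma}\label{size1}
Example \ref{ex1} is a non-trivial $t$-intersecting set of size
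\[
h_1=\theta_{k+e}-\theta_d+\qbin{n-t}{d}-q^{d(d+1)}\qbin{n-k-1}{d}
=\theta_{k+e}-\theta_d+\sum_{i=0}^{d}q^ia_i .
\]
\end{lemma}
\begin{proof}
Every $\pi\in\cH$ meets $\delta$. In the projective case this holds since $t\geq1$, and in the affine case since a hyperplane that misses $\delta$ is parallel to another one through $\delta$. Also, $\pi$ meets every element of $\cH$. So for every $\alpha\in\cS$, the hyperplane $\pi$ meets the subspace $\alpha\cap M$, which has dimension at least $t+1$. Hence $\dim(\pi\cap\alpha)\geq t$. Two elements outside $\cH$ share $\delta$. The set is non-trivial because the elements of $\cH$ have no common line.

Exactly $\theta_{k+e}-\theta_d$ elements do not contain $\delta$. In the quotient space of $\delta$, the others are the $(d-1)$-spaces that meet a given $d$-space, and this gives the first formula. For the second one, choose a chain $\delta=M_{-1}\subset M_0\subset\dots\subset M_d=M$ with $\dim M_i=t+1+i$. Sort the elements $\alpha\supseteq\delta$ by the least $i$ with $\alpha\cap M_i\neq\delta$. This least index equals $i$ exactly when $\alpha\cap M_i$ is one of the $q^i$ subspaces of dimension $t+1$ through $\delta$ that lie in $M_i$ but not in $M_{i-1}$. Each of these occurs for $a_i$ elements.
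\end{proof}

\begin{example}[{\cite[Examples 2.3 and 3.3]{dh}}]\label{ex2}
Take a full set $\cR$ of hyperplanes of a $(t+2)$-space $\Gamma$. The set $\cS$ consists of all $k$-spaces that contain an element of $\cR$.
\end{example}

\begin{lemma}\label{size2}
Example \ref{ex2} is a non-trivial $t$-intersecting set of size
\[
h_2=N_2+\theta_{t+1+e}\,(N_1-N_2).
\]
\end{lemma}
\begin{proof}
Two elements of $\cR$ share a $t$-space, so $\cS$ is $t$-intersecting. Each element of $\cR$ is the intersection of the $k$-spaces through it, so the elements of $\cS$ have no common line. There are $N_2$ elements through $\Gamma$, and for each $\sigma\in\cR$ there are $N_1-N_2$ elements that meet $\Gamma$ in $\sigma$.
\end{proof}

Put $\mu=\max\{\theta_d,\theta_{t+1}\}$. By \eqref{ai} we have $h_1\geq(1-\eps)\theta_dN_1$ and $h_2\geq(1-\eps)\theta_{t+1}N_1$, so
\begin{equation}\label{lower}
\max\{h_1,h_2\}\geq(1-\eps)\mu N_1.
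\end{equation}

\section{Classification results}\label{sectionclassi}

The count repeats one step, which takes place in a quotient space and is therefore the same in both geometries.

\begin{lemma}\label{branch}
Let $j\geq0$, and let $X\neq\emptyset$ and $Y$ be subspaces with $\dim(X\cap Y)<t$ and $\dim Y\leq t+j$. Then there is a set of at most $\theta_j$ subspaces of dimension $\dim X+1$, such that every subspace $Z\supseteq X$ with $\dim(Z\cap Y)\geq t$ contains one of them.
\end{lemma}
\begin{proof}
Let $W=\langle X,Y\rangle$. In the projective space $W/X$, fix a $j$-space $\sigma$, or let $\sigma=W/X$ if the dimension of $W/X$ is less than $j$. We claim that the points of $\sigma$ form the required set.

Let $Z$ be as in the statement. Then $Y$ is spanned by $Z\cap Y$ and at most $j$ further points. So $W$ is spanned by $Z\cap W$ and these points, and $Z\cap W$ has codimension at most $j$ in $W$. Moreover $Z\cap W\neq X$, since $Z\cap Y\not\subseteq X$. Thus $Z\cap W$ is a non-empty subspace of $W/X$ of codimension at most $j$, and it meets $\sigma$.
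\end{proof}

\subsection{Counting with covers}

Let $\cS$ be a maximal $t$-intersecting set of $k$-spaces that is non-trivial. A \emph{cover} is a subspace of dimension at most $k$ that shares a $t$-space with each element of $\cS$. The elements of $\cS$ are themselves covers. Let $t+x$ be the smallest dimension of a cover, so that $1\leq x\leq d$, and let $\cT$ be the set of covers of this dimension. Lemma \ref{branch}, applied with $Y\in\cS$ and $j=d$, shows that for $0\leq i\leq d$,
\begin{equation}\label{noncover}
\text{a $(t+i)$-space that is not a cover lies in at most $\theta_dN_{i+1}$ elements of $\cS$.}
\end{equation}

\begin{lemma}\label{covers}
Any two covers share a $t$-space.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be covers, with $\dim X=t+i$. By maximality, each of the $N_i$ $k$-spaces through $X$ belongs to $\cS$, and so it shares a $t$-space with $Y$. If $\dim(X\cap Y)<t$, then Lemmas \ref{branch} and \ref{bounds} give $N_i\leq\theta_dN_{i+1}\leq\eps N_i$, which is impossible.
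\end{proof}

\begin{lemma}\label{count}
\begin{enumerate}
\item[(i)] We have $|\cS|\leq|\cT|N_x+\eps\theta_dN_1$.
\item[(ii)] If $x\geq2$, then $|\cT|N_x\leq\theta_2\,\eps\mu N_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{F}$ be $\cS$ or $\cT$. An \emph{$i$-list} for $\mathcal{F}$ is a set of $(t+i)$-spaces such that every element of $\mathcal{F}$ contains one of them. Fix $C\in\cT$. By Lemmas \ref{covers} and \ref{bounds}(ii), the $t$-spaces of $C$ form a $0$-list with at most $\theta_{t+1}^{\,x}$ entries.

If $i<x$, then an entry $X$ of an $i$-list is not a cover, so $\dim(X\cap Y)<t$ for some $Y\in\cS$. Every element of $\mathcal{F}$ shares a $t$-space with $Y$. We may therefore replace each entry $X$ by the subspaces of Lemma \ref{branch}. This turns an $i$-list into an $(i+1)$-list that is at most $\theta_d$ times as long.

(i) After $x$ steps we have an $x$-list for $\cS$ with at most $(\theta_{t+1}\theta_d)^x$ entries. The entries that belong to $\cT$ account for at most $|\cT|N_x$ elements of $\cS$. By \eqref{noncover} and Lemma \ref{bounds}(i), the other entries account for at most
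\[
(\theta_{t+1}\theta_d)^x\,\theta_dN_{x+1}\leq\eps^x\theta_dN_1\leq\eps\theta_dN_1 .
\]

(ii) Every $x$-list for $\cT$ contains $\cT$. If the elements of $\cT$ have a common $t$-space, then this space alone is a $0$-list for $\cT$, and $|\cT|\leq\theta_d^{\,x}$. If not, then for every $t$-space $X$ of $C$ there is a $Y\in\cT$ with $\dim(X\cap Y)<t$. By Lemma \ref{covers}, we can use this $Y$ in the first step, with $j=x$ instead of $j=d$. This gives $|\cT|\leq\theta_{t+1}^{\,x}\theta_x\theta_d^{\,x-1}$. In both cases
\[
|\cT|N_x\leq\mu\,\theta_x(\theta_{t+1}\theta_d)^{x-1}N_x\leq\theta_x\eps^{x-1}\mu N_1 .
\]
Finally $\theta_x\eps^{x-1}\leq\theta_2\eps$, because $\theta_{i+1}/\theta_i\leq q+1<1/\eps$ for all $i$.
\end{proof}

\subsection{Classification result in $\PG(n,q)$ and $\AG(n,q)$}

\begin{theorem}\label{main}
Assume \eqref{range}, and let $\cS$ be a non-trivial $t$-intersecting set of $k$-spaces in $\PG(n,q)$ (with $e=1$) or in $\AG(n,q)$ (with $e=0$). Then
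\[
|\cS|\leq\max\{h_1,h_2\}.
\]
The sets attaining this bound are exactly those of Example \ref{ex1} if $k>2t+1+e$, and those of Example \ref{ex2} if $k\leq 2t+1+e$. The one exception is $(k,t)=(3,1)$ in $\AG(n,q)$, where they are exactly the sets of both examples.
\end{theorem}
\begin{proof}
Suppose that $|\cS|\geq\max\{h_1,h_2\}$. We show that $\cS$ is one of the two examples. The theorem then follows from Lemmas \ref{size1}, \ref{size2} and \ref{compare}. Enlarging $\cS$ keeps it non-trivial, so we may assume that $\cS$ is maximal.

If $x\geq 2$, then Lemmas \ref{count} and \ref{bounds}(iii) give $|\cS|\leq(\theta_2+1)\eps\mu N_1<(1-\eps)\mu N_1$, against \eqref{lower}. So $\cT$ consists of $(t+1)$-spaces. Now Lemma \ref{count}(i) and \eqref{lower} give
\[
|\cT|\geq(1-2\eps)\theta_d>\theta_d/2>\theta_{d-1}.
\]

\emph{Case 1: the elements of $\cT$ have a common $t$-space $\delta$.}
Let $M$ be their span. Only $\theta_{d-1}$ subspaces of dimension $t+1$ through $\delta$ fit in a $k$-space, so $\dim M\geq k+1$. Let $\pi$ be any element of $\cS$ that does not contain $\delta$; there is at least one. Every $T\in\cT$ meets $\pi$ in a $t$-space other than $\delta$, so $T=\langle\delta,T\cap\pi\rangle$. Hence $\langle\delta,\pi\rangle=\langle T,\pi\rangle$ is a $(k+1)$-space that contains every element of $\cT$, and it must be $M$. Thus all elements of $\cS$ that do not contain $\delta$ are hyperplanes of $M$. An element through $\delta$ also contains a $t$-space of $\pi$, so it meets $M$ in at least a $(t+1)$-space.

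It follows that the elements of $\cS$ that are not in $M$ are among the $h_1-\theta_{k+e}$ $k$-spaces $\alpha\not\subseteq M$ with $\delta\subsetneq\alpha\cap M$. The elements in $M$ are pairwise non-parallel, so there are at most $\theta_{k+e}$ of them. Since $|\cS|\geq h_1$, all these $k$-spaces $\alpha$ belong to $\cS$, and the elements in $M$ form a full set $\cH$.

Let $\rho$ be a hyperplane of $M$ through $\delta$. As $a_d>0$, there is a $k$-space $\alpha$ such that $\alpha\cap M$ is a $(t+1)$-space between $\delta$ and $\rho$. This $\alpha$ belongs to $\cS$ and misses every other hyperplane in the class of $\rho$. So $\rho\in\cH$, and $\cS$ is Example \ref{ex1}.

\emph{Case 2: the elements of $\cT$ have no common $t$-space.}
Take distinct $T_1,T_2\in\cT$. By Lemma \ref{covers}, they meet in a $t$-space and span a $(t+2)$-space $\Gamma$. Take $T_3\in\cT$ with $T_1\cap T_2\not\subseteq T_3$. Then $T_3$ meets $T_1$ and $T_2$ in two different $t$-spaces, so $T_3\subset\Gamma$. If an element of $\cS$ met $\Gamma$ in only a $t$-space, then this $t$-space would lie in each of $T_1,T_2,T_3$, which is impossible. So every element of $\cS$ either contains $\Gamma$, or meets $\Gamma$ in a hyperplane, which we call its \emph{trace}.

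Fix a parallel class of hyperplanes of $\Gamma$, and count the elements of $\cS$ whose trace is in this class. If at most one trace occurs in the class, there are at most $a_1$ such elements. If two different traces occur, then every hyperplane of the class misses some element of $\cS$, and so it is not a cover. By \eqref{noncover}, there are then at most $q\theta_dN_2\leq\eps N_1<a_1$ such elements. Since $|\cS|\geq h_2=N_2+\theta_{t+1+e}\,a_1$, exactly one trace occurs in each of the $\theta_{t+1+e}$ classes. So $\cS$ is contained in a set of Example \ref{ex2}, and by its size it is equal to that set.
\end{proof}

\begin{remark}
The exception in Theorem \ref{main} is not listed in \cite[Theorem 4.13]{dh}, although the equality $h_1=h_2$ for these parameters is noted in the appendix of that article. The exception is needed, because the two examples are different. In Example \ref{ex1}, only $\theta_3-\theta_2=q^3$ elements do not contain the line $\delta$. In Example \ref{ex2}, for every line $\ell$ there is a $\sigma\in\cR$ with $\ell\not\subseteq\sigma$, and at least $N_1-N_2>q^3$ elements through $\sigma$ do not contain $\ell$.
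\end{remark}

\appendix
\section{Appendix}

Once both sizes are written in terms of the numbers $a_i$, they can be compared term by term.

\begin{lemma}\label{compare}
If $k>2t+1+e$, then $h_1>h_2$. If $k\leq2t+1+e$, then $h_1<h_2$, except that $h_1=h_2$ for $(k,t,e)=(3,1,0)$.
\end{lemma}
\begin{proof}
Put $s=t+1+e$. Then $h_2=a_0+(\theta_s-1)a_1$, and $k>2t+1+e$ means that $d>s$. In that case
\[
h_2\leq\theta_{d-1}N_1<(1-\eps)\theta_dN_1\leq h_1 .
\]
Now let $d\leq s$. By Lemma \ref{size1},
\[
h_2-h_1=(\theta_s-\theta_d)a_1+\sum_{i=2}^{d}q^i(a_1-a_i)-(\theta_{k+e}-\theta_d).
\]
The first term and all terms of the sum are non-negative. A $k$-space through a $(t+1)$-space $T$ meets a given $(t+3)$-space $U\supset T$ in $T$, in $U$, or in one of the $q+1$ subspaces in between. So $a_2=N_1-N_3-(q+1)(N_2-N_3)$, that is, $a_1-a_2=q(N_2-N_3)$. For $i<d$, Lemma \ref{bounds}(i) gives
\[
N_i-N_{i+1}\geq q^{n-k}-1>\theta_{k+e}.
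\]
Hence the first term exceeds $\theta_{k+e}$ if $d<s$, and the sum exceeds $\theta_{k+e}$ if $d\geq3$. In both cases $h_2>h_1$. The only case left is $d=s=2$, that is, $(k,t,e)=(3,1,0)$. There $N_2=1$ and $N_3=0$, so $h_2-h_1=q^3-(\theta_3-\theta_2)=0$.
\end{proof}

\end{document}
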